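\documentclass[11pt,oneside,article]{memoir}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{definition}{Definition}[chapter]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\At}{At}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Slowly growing binomial posets have divisible atom numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We show that the atom numbers of a binomial poset satisfy
  $A(n-1)\mid A(n)$ whenever $A(n-1)<\frac32A(\lfloor n/2\rfloor)$, and
  that this bound is best possible. It follows, as conjectured by
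  Backelin, that the classical numerical conditions characterise the
  atom sequences with limit $a$ precisely when $a$ is a prime power.
\end{abstract}

\chapter{Introduction}

Binomial posets were introduced by Doubilet, Rota, and Stanley~\cite{DRS}
to account for the denominators that occur in generating functions; see
also \cite{Stanley76} and \cite[\S3.18]{EC1}. They are posets in which
the number $B(n)$ of maximal chains of an interval depends only on its
length $n$. The same information is carried by the \emph{atom sequence}
$A(n)=B(n)/B(n-1)$, which counts the atoms of an interval of length $n$.
The lattice of finite subsets of $\N$ has $A(n)=n$, and lattices of
subspaces give the $q$-analogue.

It is not known which sequences occur. Two conditions are evident: $A$
is nondecreasing, and the generalised binomial coefficients
$B(k+m)/B(k)B(m)$ are integers. We call a sequence \emph{admissible} if
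it meets these conditions. Ehrenborg and Readdy~\cite{ER} proved that
only two sequences come from Eulerian binomial posets.
Backelin~\cite{Backelin} studied the general case. He observed that an
admissible sequence is realisable if it is eventually equal to a prime
power, and he gave admissible sequences that are not realisable, with
limits $6$ and $m(m+1)$ for $m\geq3$. His examples rest on the rigidity
of particular small intervals. He asked for further \emph{general}
necessary conditions, and conjectured that counterexamples exist for
every limit with two distinct prime factors \cite[\S3]{Backelin}.

The present note supplies general necessary conditions and proves the
conjecture. The principal condition says that divisibility can fail only
after a definite amount of recent growth:

\medskip
\noindent
\textbf{Main Theorem} (Theorem~\ref{thm.main}).
{\em Let $A$ be the atom sequence of a binomial poset, and let $n\geq2$.
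If $A(n-1)$ does not divide $A(n)$, then
\begin{equation}\label{eqn.main}
  A(n-1)\;\geq\;\tfrac32\,A(\lfloor n/2\rfloor).
\end{equation}}

\noindent
The constant $\frac32$ cannot be increased, and $\lfloor n/2\rfloor$
cannot be replaced by $\lceil n/2\rceil$, cf.~Remark~\ref{rem.sharp}.

The proof concerns the incidence graph between the atoms and the coatoms
of an interval, and bounds the size of a connected component from both
sides. The lower bound comes from the elements of middle rank: if an atom
is not below a coatom, then none of them lies between the two. This makes
$A$ superadditive wherever it increases. For the upper bound, slow growth
allows a common lower bound of several coatoms to be pushed upwards one
step at a time, until it has many atoms beneath it. When
\eqref{eqn.main} fails, the two bounds are compatible only if every
component is a complete bipartite graph.

Besides Backelin's conjecture (Corollary~\ref{cor.backelin}), we obtain a
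necessary and sufficient numerical criterion for all sequences whose jumps
are at least a factor of two apart in position
(Corollary~\ref{cor.lacunary}). The same lemmas show that, in a precise
sense, no unbounded binomial poset grows more slowly than the Boolean one
(Corollary~\ref{cor.slowest}). We do not obtain a criterion for arbitrary
sequences. In particular, our inequalities do not decide Stanley's question
whether the Fibonacci numbers form an atom sequence.

\chapter{Preliminaries}

\paragraph{Binomial posets.}
A \emph{binomial poset} is a locally finite poset with a least element
and an infinite chain, in which every interval is graded and any two
intervals of the same length $n$ have the same number $B(n)$ of maximal
chains. We speak of \emph{$n$-intervals} for short. Some authors also
require the poset to be directed; this does not change the class of
functions $B$ that occur \cite[\S3]{Backelin}.

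Every element of rank $k$ in an $n$-interval lies on $B(k)B(n-k)$ maximal
chains. Hence the number of such elements is $B(n)/B(k)B(n-k)$. In
particular an $n$-interval has $A(n)=B(n)/B(n-1)$ atoms, and equally many
coatoms. Inside a given $n$-interval, the \emph{corank} of $x$ is
$n-\rk x$, and $\At(x)$ denotes the set of atoms $\leq x$. For
$0<\rk x<n$, the element $x$ is above $A(\rk x)$ atoms and below
$A(n-\rk x)$ coatoms. Taking $x$ to be a coatom gives $A(n-1)\leq A(n)$.

\paragraph{Admissible sequences.}
A sequence $(a_1,a_2,\ldots)$ of positive integers is \emph{admissible} if
$1=a_1\leq a_2\leq\cdots$ and
\begin{equation}\label{eqn.admissible}
  a_1a_2\cdots a_k \quad\text{divides}\quad a_{m+1}a_{m+2}\cdots a_{m+k}
  \qquad\text{for all } k,m\geq1.
\end{equation}
It is \emph{realisable} if it is the atom sequence of a binomial poset. By
the previous paragraph, realisable sequences are admissible. A bounded
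admissible sequence is eventually constant, and its final value is called
its \emph{limit}. When writing out sequences we use exponents in square
brackets for repetition, so that
$(1^{[2]},4,6^{[\infty]})=(1,1,4,6,6,\ldots)$.

\paragraph{Blocks.}
Fix an $n$-interval with $n\geq2$. Its \emph{incidence graph} is the
bipartite graph with the atoms on one side, the coatoms on the other, and
an edge between $x$ and $z$ when $x\leq z$. This graph is regular of degree
$A(n-1)$. A \emph{block} is a nonempty union of connected components. By
regularity a block has equally many atoms and coatoms. We call this number
the \emph{size} of the block; it is at least $A(n-1)$. The whole graph is a
block of size $A(n)$.

If $0<\rk x<n$, then every atom below $x$ is incident with every coatom
above $x$. All of these therefore lie in a single component, and we say
that $x$ \emph{belongs} to any block containing that component.

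\paragraph{Three constructions.}
The following examples are needed only for the converse and sharpness
statements. The first result is stated in \cite[\S3]{Backelin}; we include
a proof.

\begin{lemma}\label{lemma.divisible}
  If $a_1=1$ and $a_{s-1}\mid a_s$ for all $s\geq2$, then $(a_s)$ is
  realisable.
\end{lemma}
\begin{proof}
  Put $r_s=a_s/a_{s-1}$. An element of rank $k\geq0$ is a family
  $(c_{ij})$, indexed by the pairs of integers with $0\leq i<k<j$, where
  $c_{ij}\in\{1,\ldots,r_{j-i}\}$. Declare $x\leq y$ if $\rk x\leq\rk y$
  and the two families agree on their common indices. This relation is
  transitive, because an index occurring in two ranks occurs in every rank
  between them. The empty family is the least element, and the families
  with all entries $1$ form an infinite chain.

  Let $x\leq y$ have ranks $k$ and $k+n$. In an element of $[x,y]$, the
  entries with $i<k$ are prescribed by $x$, and those with $j>k+n$ are
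  prescribed by $y$. So $[x,y]$ is finite and graded, and a maximal chain
  amounts to a free choice of the entries with $k\leq i$, $j\leq k+n$ and
  $j-i\geq2$. The number of choices is
  $\prod_{s=2}^n r_s^{\,n-s+1}=a_1\cdots a_n$.
\end{proof}

The second construction unrolls the generalised de Bruijn digraph of Imase
and Itoh~\cite{II}.

\begin{lemma}\label{lemma.debruijn}
  Let $d\geq1$ and $1\leq u\leq v$, and suppose $u\mid v^{d+1}$. Then
  $(1^{[d]},u,v^{[\infty]})$ is realisable.
\end{lemma}
\begin{proof}
  Put $N=v^{d+1}/u$, so that $N\geq v^d$. Order $\N\times\Z/N$ by letting
  $(i,x)$ be covered by the $v$ distinct elements $(i+1,vx+r)$,
  $0\leq r<v$. Saturated chains from $(i,x)$ to $(i+k,y)$ correspond, by
  expansion in base $v$, to integers $0\leq s<v^k$ with
  $v^kx+s\equiv y \pmod N$. For $k\leq d$ there is at most one such $s$.
  For $k>d$ we have $N\mid v^k$, so there are exactly
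  $v^k/N=uv^{k-d-1}$. The elements above $(0,0)$ therefore form a binomial
  poset with the stated atom sequence.
\end{proof}

The third is a variant of the rank product of binomial posets,
cf.~\cite{ER}.

\begin{lemma}\label{lemma.stretch}
  If $A$ is realisable and $e\geq1$, then $n\mapsto A(\lceil n/e\rceil)$
  is realisable.
\end{lemma}
\begin{proof}
  Let $P$ realise $A$, and consider the subposet of $P^e$ consisting of the
  tuples with $\rk x_1\geq\cdots\geq\rk x_e\geq\rk x_1-1$. The sum $k$ of
  the ranks determines the individual ranks. If $x<y$ and $x$ has rank sum
  $k$, then $x_i<y_i$ for the index $i\equiv k+1\pmod e$. So the covers of
  $x$ are obtained by replacing this one coordinate by a cover. It follows
  that intervals are graded, and that a maximal chain of $[x,y]$ is the
  same thing as a maximal chain in each $[x_i,y_i]$. If $[x,y]$ has length
  $n=me+s$ with $0\leq s<e$, there are $B(m+1)^sB(m)^{e-s}$ of these.
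  The quotient of the values for $n$ and $n-1$ is $A(\lceil n/e\rceil)$.
\end{proof}

\chapter{From slow growth to common lower bounds}

In this section we bound the size of a block from below and from above.
Throughout, $A$ is the atom sequence of a binomial poset, and we work in a
fixed $n$-interval $[\hat0,\hat1]$ with $n\geq2$.

\begin{lemma}\label{lemma.lower}
  If a block has size $c>A(n-1)$, then
  \[
    c\;\geq\;A(k)+A(n-k)\qquad\text{for all } 0<k<n.
  \]
\end{lemma}
\begin{proof}
  Let $M$ be the set of elements of rank $k$ that belong to the block; it
  is nonempty. Every atom of the block is below the same number of elements
  of $M$, namely the number of elements of rank $k-1$ in an
  $(n-1)$-interval. Every element of $M$ is above $A(k)$ atoms, all in the
  block. Counting incident pairs shows that each atom of the block is below
  $|M|\,A(k)/c$ elements of $M$. Dually, each coatom of the block is above
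  $|M|\,A(n-k)/c$ elements of $M$.

  Since $c>A(n-1)$, the block contains an atom $x$ and a coatom $z$ with
  $x\not\leq z$. No element is both above $x$ and below $z$. Hence
  \[
    |M|\,\frac{A(k)}{c}+|M|\,\frac{A(n-k)}{c}\;\leq\;|M|. \qedhere
  \]
\end{proof}

Applying the lemma to the whole incidence graph, we get:

\begin{proposition}\label{prop.superadditive}
  If $A(n)>A(n-1)$, then $A(n)\geq A(k)+A(n-k)$ for all $0<k<n$.
\end{proposition}

The upper bound needs two steps. In both, the coatoms in a tuple are
allowed to coincide.

\begin{lemma}\label{lemma.climb}
  Let $z_1,\ldots,z_t$ be coatoms with a common lower bound of corank $m$,
  and let $1\leq d<n$. Suppose that
  \begin{equation}\label{eqn.slow}
    t\,\bigl(A(j)-A(j-1)\bigr)\;<\;A(j)
  \end{equation}
  for all $j$ with $d<j\leq m$. Then
  $|\At(z_1)\cap\cdots\cap\At(z_t)|\geq A(n-d)$.
\end{lemma}
\begin{proof}
  Among the common lower bounds of the $z_i$, choose one, $y$, of least
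  corank $j$. Then $1\leq j\leq m$. Suppose $j>d$. The $z_i$ are coatoms of
  the $j$-interval $[y,\hat1]$, and each of them fails to be above exactly
  $A(j)-A(j-1)$ of the $A(j)$ atoms of that interval. By \eqref{eqn.slow},
  some atom of $[y,\hat1]$ is below all the $z_i$. It has corank $j-1$,
  contrary to the choice of $y$.

  Thus $j\leq d$. The set $\At(y)$ is contained in every $\At(z_i)$, and it
  has $A(n-j)\geq A(n-d)$ elements.
\end{proof}

The next step is the moment count familiar from design theory.

\begin{lemma}\label{lemma.upper}
  Suppose that any $t$ coatoms in a block of size $c$ have at least $a$
  atoms in common. Then $c^{\,t-1}a\leq A(n-1)^t$.
\end{lemma}
\begin{proof}
  Count the tuples $(x,z_1,\ldots,z_t)$ in the block in which $x$ is an
  atom and the $z_i$ are coatoms above $x$. Choosing $x$ first gives exactly
  $c\,A(n-1)^t$. Choosing the $z_i$ first gives at least $c^{\,t}a$.
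\end{proof}

\begin{proposition}\label{prop.moment}
  Let $t\geq2$ and $1\leq d<n$. If \eqref{eqn.slow} holds for all $j$ with
  $d<j\leq n$, then
  \[
    A(n)^{t-1}A(n-d)\;\leq\;A(n-1)^t.
  \]
\end{proposition}
\begin{proof}
  Any $t$ coatoms have the common lower bound $\hat0$, of corank $n$. By
  Lemma~\ref{lemma.climb} they have at least $A(n-d)$ atoms in common. Now
  apply Lemma~\ref{lemma.upper} to the whole incidence graph.
\end{proof}

\begin{remark}
  The case $t=d=2$ says that if $A(n)<2A(n-1)$ for all $n\geq3$, then $A$
  is log-concave. The Boolean sequence $A(n)=n$ gives equality throughout
  Proposition~\ref{prop.superadditive}.
\end{remark}

\chapter{Proof of main theorem}

Proposition~\ref{prop.moment} assumes slow growth up to and including the
step from $A(n-1)$ to $A(n)$. The main theorem assumes nothing about this
last step, so we have to work one component at a time.

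\begin{lemma}\label{lemma.component}
  Let $n\geq2$, and put $a=A(\lfloor n/2\rfloor)$ and $b=A(n-1)$. If
  $2b<3a$, then any three coatoms in the same component of the incidence
  graph of an $n$-interval have at least $a$ atoms in common.
\end{lemma}
\begin{proof}
  Put $d=\lfloor n/2\rfloor$. For $d<j\leq n-1$ we have
  \[
    A(j-1)\;\geq\;a\;>\;\tfrac23\,b\;\geq\;\tfrac23\,A(j),
  \]
  which is \eqref{eqn.slow} with $t=3$. An atom has corank $n-1$, and
  $A(n-d)\geq a$. So Lemma~\ref{lemma.climb} gives:
  \begin{equation}\label{eqn.one_many}
    \text{three coatoms with one atom in common have at least $a$ atoms in
    common.}
  \end{equation}

  Write $z\sim z'$ if the coatoms $z$ and $z'$ have an atom in common, and
  suppose $z\sim z'\sim z''$. Apply \eqref{eqn.one_many} to the triples
  $(z,z',z')$ and $(z',z',z'')$. It shows that $\At(z)\cap\At(z')$ and
  $\At(z')\cap\At(z'')$ each contain at least $a>b/2$ of the $b$ elements
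  of $\At(z')$. These two sets therefore meet, so $z$, $z'$ and $z''$ have
  an atom in common.

  In particular $\sim$ is transitive, so any two coatoms in one component
  are related. The previous paragraph now applies to any three coatoms of
  the component, and \eqref{eqn.one_many} finishes the proof.
\end{proof}

\begin{theorem}[Main theorem]\label{thm.main}
  Let $A$ be the atom sequence of a binomial poset, and let $n\geq2$. If
  $A(n-1)<\frac32A(\lfloor n/2\rfloor)$, then the incidence graph of every
  $n$-interval is a disjoint union of complete bipartite graphs with
  $A(n-1)$ vertices on each side. In particular $A(n-1)$ divides $A(n)$.
\end{theorem}
\begin{proof}
  Keep the notation $a$ and $b$, and let $c$ be the size of a component.
  Lemmas~\ref{lemma.component} and~\ref{lemma.upper} give $c^2a\leq b^3$.
  If $c>b$, then Lemma~\ref{lemma.lower} with $k=\lfloor n/2\rfloor$ gives
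  $c\geq2a$, and so
  \[
    4a^3\;\leq\;c^2a\;\leq\;b^3\;<\;\tfrac{27}{8}\,a^3,
  \]
  which is absurd. Hence $c=b$. Since the graph is $b$-regular, the
  component is complete bipartite. The sizes of the components add up to
  $A(n)$, so $b\mid A(n)$.
\end{proof}

\begin{remark}\label{rem.sharp}
  Both features of the bound are optimal, for infinitely many $n$.

  Applying Lemma~\ref{lemma.stretch} to the Boolean sequence realises
  $A(n)=\lceil n/e\rceil$. For $n=3e+1$ we get
  \[
    A(\lfloor n/2\rfloor)=2,\qquad A(n-1)=3,\qquad A(n)=4.
  \]
  So divisibility can fail with equality in \eqref{eqn.main}.

  Lemma~\ref{lemma.debruijn} realises $(1,4,6^{[\infty]})$, and then
  Lemma~\ref{lemma.stretch} realises $(1^{[e]},4^{[e]},6^{[\infty]})$. For
  $n=2e+1$ we get $A(\lceil n/2\rceil)=A(n-1)=4$ and $A(n)=6$. So
  divisibility can fail even if $A$ is constant from $\lceil n/2\rceil$ to
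  $n-1$.
\end{remark}

A \emph{jump} of a nondecreasing sequence $(a_n)$ is an index $n\geq2$ with
$a_n>a_{n-1}$.

\begin{corollary}\label{cor.lacunary}
  Let $1=a_1\leq a_2\leq\cdots$ be a sequence of integers, bounded or not,
  in which any two jumps $m<n$ satisfy $2m\leq n$. Then the sequence is
  realisable if and only if each term divides the next.
\end{corollary}
\begin{proof}
  Sufficiency is Lemma~\ref{lemma.divisible}. Conversely, if $n$ is a jump,
  then every earlier jump is at most $\lfloor n/2\rfloor$. Hence
  $a_{n-1}=a_{\lfloor n/2\rfloor}$, and Theorem~\ref{thm.main} gives
  $a_{n-1}\mid a_n$.
\end{proof}

\begin{corollary}[Backelin's conjecture]\label{cor.backelin}
  Let $a\geq2$. Every admissible sequence with limit $a$ is realisable if
  and only if $a$ is a prime power. More precisely, if $p<q$ are primes
  dividing $a$, then for all $e>d\geq1$ the sequence
  \begin{equation}\label{eqn.counterexample}
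    \bigl(1^{[d]},\,p^{[e]},\,q,\,a^{[\infty]}\bigr)
  \end{equation}
  is admissible but not realisable.
\end{corollary}
\begin{proof}
  The prime-power case is Backelin's observation. Taking $m$ large in
  \eqref{eqn.admissible} shows that $a_1\cdots a_k$ divides $a^k$. So if $a$
  is a power of a prime, all terms are powers of that prime. Being
  nondecreasing, each divides the next, and Lemma~\ref{lemma.divisible}
  applies.

  Now consider \eqref{eqn.counterexample}, and let $n=d+e+1$ be the position
  of $q$. Since $e>d$, we have $d+1\leq\lfloor n/2\rfloor\leq n-1$. Thus
  $a_{\lfloor n/2\rfloor}=a_{n-1}=p$, which does not divide $a_n=q$. By
  Theorem~\ref{thm.main} the sequence is not realisable.

  It remains to check admissibility. The sequence is nondecreasing, because
  $a\geq pq$. Fix a prime $\ell$, and let $w_i$ be the exponent of $\ell$ in
  $a_i$. Condition \eqref{eqn.admissible} asks that
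  \begin{equation}\label{eqn.windows}
    w_1+\cdots+w_k\;\leq\;w_{m+1}+\cdots+w_{m+k}
    \qquad\text{for all } k,m\geq1.
  \end{equation}
  For $\ell\neq p$ the sequence $w$ is nondecreasing, so this is clear.

  For $\ell=p$ we have $w=(0^{[d]},1^{[e]},0,\alpha^{[\infty]})$ with
  $\alpha\geq1$. Let $g$ be obtained from $w$ by changing the $n$th term to
  $1$. Then $g$ is nondecreasing, so $g_i\leq g_{m+i}$ for all $i$, and $g$
  satisfies \eqref{eqn.windows}. Passing back from $g$ to $w$ does not
  increase the left-hand side. It lowers the right-hand side only if
  $m<n\leq m+k$, and then by $1$. In that case put $i=\min(k,d)$. If $i=k$
  then $m+i\geq n>d$, and if $i=d$ then $m+i>d$ as well. Hence
  $g_i=0<g_{m+i}$, so the inequality for $g$ was strict. Therefore
  \eqref{eqn.windows} holds for $w$.
\end{proof}

For sequences with two jumps, the constructions of the preliminaries give
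an exact answer on both sides of the threshold.

\begin{corollary}
  Let $1<u<v$ with $u\nmid v$, and let $d,e\geq1$. Consider the sequence
  $(1^{[d]},u^{[e]},v^{[\infty]})$. If $e>d$, it is not realisable. If
  $e\mid d$, it is realisable if and only if $u\mid v^{1+d/e}$.
\end{corollary}
\begin{proof}
  The jumps are $d+1$ and $d+e+1$, so the case $e>d$ follows from
  Corollary~\ref{cor.lacunary}. Suppose $e\mid d$. If the sequence is
  realisable, then \eqref{eqn.admissible} with $k=d+e$ and $m$ large gives
  $u^e\mid v^{d+e}$, that is, $u\mid v^{1+d/e}$. Conversely, under this
  condition Lemma~\ref{lemma.debruijn} realises
  $(1^{[d/e]},u,v^{[\infty]})$, and we apply Lemma~\ref{lemma.stretch}.
\end{proof}

We end with two consequences of the previous section for unbounded
sequences. The Boolean sequence satisfies $A(n)\leq(1+\frac1d)A(n-1)$ for
all $n>d$. The first consequence is that no unbounded atom sequence
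satisfies all these inequalities strictly, for any choice of $d$.

\begin{corollary}\label{cor.slowest}
  Let $A$ be the atom sequence of a binomial poset, and let $d\geq1$. If
  $A(n)<(1+\frac1d)A(n-1)$ for all $n>d$, then $A(n)\leq A(d)^d$ for all
  $n$.
\end{corollary}
\begin{proof}
  The hypothesis is \eqref{eqn.slow} with $t=d+1$. So for $n>d$,
  Proposition~\ref{prop.moment} gives
  \[
    \left(\frac{A(n)}{A(n-1)}\right)^{d}
    \;\leq\;\frac{A(n-1)}{A(n-d)}
    \;=\;\prod_{i=1}^{d-1}\frac{A(n-i)}{A(n-i-1)}.
  \]
  Multiplying these inequalities for $n=d+1,\ldots,N$, we get
  \[
    \left(\frac{A(N)}{A(d)}\right)^{d}
    \;\leq\;\prod_{i=1}^{d-1}\frac{A(N-i)}{A(d-i)}
    \;\leq\;A(N)^{d-1}.
  \]
  Hence $A(N)\leq A(d)^d$ for all $N>d$, and so for all $N$.
\end{proof}

\begin{corollary}
  Let $A$ be the atom sequence of a binomial poset, and suppose that
  $A(n)<2A(n-1)$ for all $n>d$, where $d\geq2$. Then either $A$ is bounded,
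  or $A(n)/n$ converges to a limit in $[\frac1{d-1},\infty]$. The value
  $\frac1{d-1}$ occurs.
\end{corollary}
\begin{proof}
  Proposition~\ref{prop.moment} with $t=2$ gives $A(n)A(n-d)\leq A(n-1)^2$
  for $n>d$. So if $A(n-d)=A(n-1)$ for some $n>d$, then $A(n)=A(n-1)$, and
  by induction $A$ is constant from there on.

  Suppose that $A$ is unbounded. Then there is a jump among any $d-1$
  consecutive indices $\geq2$. Put $s=d-2$. Given $k,l\geq1$, choose a jump
  $m$ with $k+l\leq m\leq k+l+s$. By Proposition~\ref{prop.superadditive},
  \[
    A(k+l+s)\;\geq\;A(m)\;\geq\;A(k)+A(m-k)\;\geq\;A(k)+A(l).
  \]
  Thus $n\mapsto A(n-s)$, defined for $n>s$, is superadditive. By Fekete's
  lemma, $A(n)/n$ converges to $\sup_k A(k)/(k+s)$, which is at least
  $A(1)/(1+s)=1/(d-1)$. The sequence $A(n)=\lceil n/(d-1)\rceil$ satisfies
  the hypothesis, is realisable by Lemma~\ref{lemma.stretch}, and has this
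  limit.
\end{proof}

\end{document}
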